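\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\overline{\gamma}}}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Szeg\H{o}'s theorem without a trace]{Szeg\H{o}'s theorem without a trace
and prediction on a homogeneous tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate a geometric mean to every faithful normal state on a von Neumann
algebra, and show that it is a Fuglede--Kadison determinant in a finite corner
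of the continuous core. With this mean, Jensen's inequality holds in every
maximal subdiagonal algebra of a $\sigma$-finite von Neumann algebra, and
Szeg\H{o}'s formula holds precisely for those algebras which are compatible
with the modular group. This answers a question of Labuschagne and gives outer
factorization in algebras of type III. Causal stationary systems on a
homogeneous tree are a special case, for which we obtain the spectral
factorization and the prediction errors of all stationary multiscale processes.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we prove Szeg\H{o}'s theorem for von Neumann algebras in which
Lebesgue measure is replaced by a state that need not be a trace. Such states
arise in the multiscale system theory of Basseville, Benveniste, Nikoukhah and
Willsky (see \cite{BBW}, \cite{BNW}), where a random signal on a homogeneous
tree is modelled as white noise passed through a stationary system. Alpay and
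Volok \cite{AV} identified the causal stationary systems with an algebra of
triangular operators and built a Hardy space for it. To go from a Hardy space
to random signals one needs Szeg\H{o}'s formula for the prediction error and
the spectral factorization which accompanies it. Here the output of a system
$S$ has variance $\varphi(SS^*)$, where $\varphi(S)$ is a diagonal entry of
$S$. Since a node has one parent but several children, $\varphi$ is not a
trace.

For traces the theory is that of Arveson's subdiagonal algebras \cite{Arv}.
Szeg\H{o}'s formula was proved there by Labuschagne \cite{L1}, and outer
factorization by Blecher and Labuschagne \cite{BL} (see also \cite{BX}). The
geometric mean in these results is the Fuglede--Kadison determinant, which does
not exist without a trace. Labuschagne asked in \cite[Section 1]{L2} how a
geometric mean and a Szeg\H{o} formula could be formulated for a general
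$\sigma$-finite algebra, and the recent paper \cite{LX} remarks that the formula
may have no meaning in type III.

Our answer is the following. Let $h$ and $h_\omega$ be the Haagerup densities of
a faithful normal state $\varphi$ and of a normal positive functional $\omega$.
The geometric mean of $\omega$ is
\[
\Delta(\omega)=\lim_{s\to0}\big\|h_\omega^{1/2}h^{1/s-1/2}\big\|_s^2 .
\]
For every maximal subdiagonal algebra $A$ whose expectation preserves
$\varphi$, the geometric mean of the prediction error is at most
$\Delta(\omega)$. Equality holds for all $\omega$ if and only if the elements of
$A$ with zero diagonal are analytic for the modular group of $\varphi$. For a
trace this condition is always satisfied. For any other state no formula
independent of $A$ is possible, and we find the best lower bound as well
(Theorem \ref{szego}). The simplest case is that of a state with trivial
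centralizer, which exists on every factor of type III$_1$ with separable
predual \cite{MV}. Then the formula has its classical form
\[
\inf_a\ \omega\big((1+a)(1+a)^*\big)=\Delta(\omega),
\]
where $a$ runs over the elements with $\varphi(a)=0$ whose modular orbit extends
to a bounded analytic function in the upper half-plane.

Section \ref{sec2} recalls the results for traces. In Section \ref{sec3} we
introduce the modular analytic algebra and a finite corner of the core, and in
Section \ref{sec4} we identify $\Delta$ with a determinant in this corner.
Jensen's inequality and Szeg\H{o}'s formula are proved in Section \ref{sec5}.
In Section \ref{sec6} we show that $\omega$ has an outer factor when
$\Delta(\omega)>0$, in particular when the relative entropy
$S(\varphi\|\omega)$ is finite, and that no condition is needed when the modular
group is periodic. Section \ref{sec7} returns to the tree.

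Several ingredients have appeared before. For matrices, $-\log\Delta(\omega)$ is
Keyl's rate function \cite{Key}, and the limit above was computed by Audenaert
and Datta \cite{AD}. Crossed products and finite corners were used to study
subdiagonal algebras in \cite{Xu} and \cite{Bek}. Factorization of invertible
operators was obtained for periodic flows in \cite{Sol}. In a general
subdiagonal algebra it holds only with an isometry in place of a unitary (see
\cite{JS}, \cite{Lar}). Szeg\H{o} theorems on groups, in the tracial setting,
are proved in \cite{Aus}. For processes on trees see \cite{Arn}, \cite{BBW} and
\cite{AV2}.

\section{The tracial setting}\label{sec2}
Let $R$ be a von Neumann algebra with a faithful normal tracial state $\tau$,
and let $\mu_t(y)$ denote the generalized singular numbers of $y$ (see
\cite{FK}). The affiliated operators with $\tau(\log^+|y|)<\infty$ form a
$*$-algebra, and the Fuglede--Kadison determinant
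\begin{equation}\label{det}
\det y=\exp\int_0^1\log\mu_t(y)\,dt
\end{equation}
is multiplicative on it \cite[Section 2]{HS}. For positive $k\in L^1(R)$ one has
(see \cite[Lemma 3.1]{BL} for the second equality)
\begin{equation}\label{amgm}
\det k=\lim_{s\to0}\|k\|_s=\inf\{\tau(kdd^*):\ d\in R,\ \det d\ge1\}.
\end{equation}

\begin{lemma}\label{detlem}
Let $0\le S\le T$ belong to this $*$-algebra.
\begin{enumerate}
\item $\det S\le\det T$. If $\det S=\det T>0$, then $S=T$.
\item If $B_n\in R$, $B_n\ge0$ and $\tau(B_n)\to0$, then $\det(S+B_n)\to\det S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=T^{1/2}kT^{1/2}$ with $0\le k\le1$. Then $\det S=\det k\det T$, and
$\det k=1$ only if $k=1$. This proves (1). By (1), multiplicativity and
\eqref{amgm}, for $\varepsilon>0$,
\[
\det S\le\det(S+B_n)\le\det(S+\varepsilon)\big(1+\tau(B_n)/\varepsilon\big).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
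\end{proof}

We give the next definition for an arbitrary von Neumann algebra $M$ with a
faithful normal state $\varphi$ and modular group $\sigma_t$.

\begin{definition}
A $\sigma$-weakly closed unital subalgebra $A\subset M$ is called subdiagonal
(with respect to $\varphi$) if $\sigma_t(A)=A$ for all $t$, the space $A+A^*$ is
$\sigma$-weakly dense in $M$, and the $\varphi$-preserving conditional
expectation $E$ onto $D=A\cap A^*$ is multiplicative on $A$. We put
$A_0=A\cap\ker E$.
\end{definition}

By \cite{JOS} and \cite{Xu}, these are exactly Arveson's maximal subdiagonal
algebras whose expectation preserves $\varphi$. Every maximal subdiagonal
algebra of a $\sigma$-finite von Neumann algebra is of this kind for some
$\varphi$. We shall use the tracial Jensen inequality in the following form.

\begin{theorem}[{\cite{L1}, \cite[Corollary 3.3]{BL}}]\label{trjensen}
Let $B\subset R$ be subdiagonal with respect to $\tau$. Then $\det E(b)\le\det b$
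for every $b$ in the closure of $B$ in $L^1(R)$.
\end{theorem}

\section{Modular time}\label{sec3}
From now on $M$ and $\varphi$ are fixed. Let $N=M\rtimes_\sigma\mathbb R$ be the
core, with dual action $\theta$ and trace $\tau$, so that
$\tau\circ\theta_r=\ee^{-r}\tau$. Haagerup's space $L^s$, $0<s\le\infty$,
consists of the $\tau$-measurable operators $y$ with $\theta_r(y)=\ee^{-r/s}y$
(see \cite{Terp}). Thus $L^\infty=M$, and a normal functional $\omega$ has a
density $h_\omega\in L^1$ with $\omega(x)=\tr(h_\omega x)$. By
\cite[Lemma 4.8]{FK},
\begin{equation}\label{mu}
\mu_t(y)=t^{-1/s}\|y\|_s,\qquad y\in L^s,\quad t>0.
\end{equation}
We write $h=h_\varphi$, so that $\sigma_t(x)=h^{it}xh^{-it}$, and set
\[
p_t=1_{(t,\infty)}(h),\qquad p=p_1,\qquad R=pNp.
\]
Then $\tau(p_t)=1/t$, and $\tau$ is a tracial state on $R$. Since
$p_t=\theta_{\log t}(p)$ increases to $1$ as $t\to0$,
\begin{equation}\label{sep}
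y\in L^s,\quad yp=0\quad\Longrightarrow\quad y=0.
\end{equation}
If $y=yp$ is $\tau$-measurable and $\tau(\log^+|y|)<\infty$, we define $\det y$
by \eqref{det}. This is the determinant of $|y|$ in $R$, and hence
$\det(yb)=\det y\det b$ whenever $b=pbp$ satisfies the same integrability
condition. By \eqref{mu},
\begin{equation}\label{deth}
\det(h^kp)=\ee^k,\qquad k\ge0.
\end{equation}

\begin{definition}
The modular analytic algebra of $\varphi$ is $\U=\{x\in M: xp=pxp\}$.
\end{definition}

Applying $\theta$, we see that the elements of $\U$ leave every $p_t$ invariant.
Equivalently, $t\mapsto\sigma_t(x)$ extends to a bounded analytic function in
the upper half-plane. The algebra $\U$ is subdiagonal, and its diagonal is the
centralizer $M_\varphi$. For these facts see \cite{LM}. If $\varphi$ is a trace,
then $\U=M$. If $M=B(\ell_2(\mathbb Z_+))$ and $\varphi$ has a diagonal density
with strictly decreasing entries, then $\U$ is the algebra of upper triangular
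operators. In general, every subdiagonal algebra $B$ of the finite algebra
$M_\varphi$ gives a subdiagonal algebra $B+\U_0\subset\U$.

Let now $A$ be any subdiagonal algebra, and let $[\,\cdot\,]$ denote the closed
linear span in $L^2$. The Hardy spaces
\[
H^2=[Ah^{1/2}]=[h^{1/2}A],\qquad H_0^2=[A_0h^{1/2}]=[h^{1/2}A_0]
\]
satisfy (see \cite{L2}, \cite{JS})
\begin{equation}\label{hardy}
L^2=H_0^2\oplus L^2(D)\oplus(H_0^2)^*,\qquad A=\{x\in M: xH^2\subset H^2\}.
\end{equation}
The orthogonal projection onto $L^2(D)=[Dh^{1/2}]$ is a $D$-bimodule map, again
denoted by $E$. Moreover, there is a normal $\tau$-preserving expectation
$\widetilde E$ of $N$ onto $\widetilde D=D\rtimes_\sigma\mathbb R$ with
$\widetilde E(xh^{it})=E(x)h^{it}$, and the elements of $L^2(D)$ are affiliated
with $\widetilde D$ (see \cite[Section 2]{JX}, \cite{L2}). Note that
$p\in\widetilde D$.

\begin{lemma}\label{corner}
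Let $v\in\widetilde D$ with $v=vp$. Then
\[
\det\big(v^*E(g)p\big)\le\det(v^*gp)\quad(g\in H^2),\qquad
\det\big(p(1+a)p\big)\ge1\quad(a\in A_0).
\]
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the $\sigma$-weakly closed span of the elements $ah^{it}$,
where $a\in A$ and $t\in\mathbb R$. Since $\sigma$ preserves $A$ and commutes
with $E$, it is an algebra on which $\widetilde E$ is multiplicative. The space
$\widetilde A+\widetilde A^*$ contains $(A+A^*)h^{it}$, so it is $\sigma$-weakly
dense in $N$. If $x\in\widetilde A\cap\widetilde A^*$, then multiplicativity
gives $\widetilde E(|x-\widetilde Ex|^2)=0$. Hence
$\widetilde A\cap\widetilde A^*=\widetilde D$. It follows that
$B=p\widetilde Ap$ is subdiagonal in $R$. The second inequality is Theorem
\ref{trjensen} for $p(1+a)p\in B$.

If $g=ah^{1/2}$ with $a\in A$, then $v^*gp=(v^*ap)(h^{1/2}p)$, where $v^*ap\in B$
and $h^{1/2}p\in L^1(p\widetilde Dp)$. So $v^*gp$ lies in the $L^1(R)$-closure of
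$B$, and its expectation is $v^*E(g)p$. By \eqref{mu}, the map $g\mapsto v^*gp$
is bounded from $L^2$ to $L^1(R)$. Both statements therefore extend to all
$g\in H^2$, and Theorem \ref{trjensen} applies.
\end{proof}

\section{The geometric mean}\label{sec4}
On a probability space the geometric mean is the infimum of the $L^s$ norms.
This description does not use a trace.

\begin{definition}
For $\xi\in L^2$ we set
\[
\Delta(\xi)=\inf_{0<s\le2}\big\|\xi h^{1/s-1/2}\big\|_s .
\]
For $x\in M$ and for a normal positive functional $\omega$ we set
$\Delta(x)=\Delta(xh^{1/2})$ and $\Delta(\omega)=\Delta(h_\omega^{1/2})^2$.
\end{definition}

Clearly $\Delta(\xi)$ depends only on $|\xi|$. On $M_\varphi$ the state $\varphi$
is a trace. By \eqref{amgm}, $\Delta(x)$ is then the Fuglede--Kadison
determinant of $x\in M_\varphi$, and $\Delta(\omega)$ is that of $k$ if
$h_\omega=kh$ with $k\in L^1(M_\varphi,\varphi)$. In general the determinant is
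found in $R$.

\begin{theorem}\label{mean}
For every $\xi\in L^2$,
\[
\Delta(\xi)=\lim_{s\to0}\big\|\xi h^{1/s-1/2}\big\|_s=\ee^{-1/2}\det(\xi p).
\]
\end{theorem}

\begin{proof}
Put $k=1/s-1/2$ and $y=\xi h^k\in L^s$. By \eqref{mu},
\begin{equation}\label{logmu}
\log\|y\|_s+k+\tfrac12=\int_0^1\log\mu_t(y)\,dt.
\end{equation}
The right-hand side is at least $\log\det(yp)=\log\det(\xi p)+k$. Hence
$\|y\|_s\ge\ee^{-1/2}\det(\xi p)$ for every $s\le2$.

For the opposite estimate let $p'=1-p$. The function $T\mapsto\tau(\log(1+T))$
is subadditive on positive $\tau$-measurable operators \cite[Theorem 4.7]{FK}.
Since $yy^*=ypy^*+yp'y^*$, we get
\begin{equation}\label{split}
2\int_0^1\log\mu_t(y)\,dt\le\tau\big(\log(1+yy^*)\big)
\le\tau\big(\log(1+|yp|^2)\big)+\tau\big(\log(1+|yp'|^2)\big).
\end{equation}
We have $p+|yp|^2=h^kp\,(h^{-2k}p+|\xi p|^2)\,h^kp$. By \eqref{deth}, the first
term on the right of \eqref{split} equals
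\[
2k+\log\det(h^{-2k}p+|\xi p|^2).
\]
As $\tau(h^{-2k}p)=1/(2k+1)$, Lemma \ref{detlem} shows that this determinant
tends to $\det(\xi p)^2$ when $k\to\infty$. Next, $\mu_t(h^kp')=(1+t)^{-k}$ and
$\mu_{2t}(yp')\le\mu_t(\xi)\mu_t(h^kp')$. So the second term is at most
\[
2\int_0^\infty\log\Big(1+\frac{\|\xi\|_2^2}{t(1+t)^{2k}}\Big)\,dt,
\]
which tends to $0$ by dominated convergence. Together with \eqref{logmu}, this
gives $\limsup_{s\to0}\|y\|_s\le\ee^{-1/2}\det(\xi p)$.
\end{proof}

In particular $\Delta(x)=\det(xp)$ and $\Delta(\omega)=\ee^{-1}\det(ph_\omega p)$.
Below, $S(\varphi\|\omega)$ is Araki's relative entropy, which for matrices is
$\tr h(\log h-\log h_\omega)$.

\begin{proposition}\label{props}
The following statements are true.
\begin{enumerate}
\item $\Delta$ is upper semicontinuous on $L^2$, and $\Delta(\xi)\le\|\xi\|_2$.
\item If $\xi^*\xi\le\zeta^*\zeta$, then $\Delta(\xi)\le\Delta(\zeta)$. If in
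addition $\Delta(\xi)=\Delta(\zeta)>0$, then $\xi^*\xi=\zeta^*\zeta$.
\item $\Delta(\xi a)=\Delta(\xi)\Delta(a)$ for $\xi\in L^2$ and $a\in\U$.
\item $\Delta(\omega)\ge\exp(-S(\varphi\|\omega))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By definition $\Delta$ is an infimum of continuous functions, one of which is
$\|\xi\|_2$.

(2) Apply Lemma \ref{detlem} to $p\xi^*\xi p\le p\zeta^*\zeta p$. In the case of
equality we obtain $(\zeta^*\zeta-\xi^*\xi)^{1/2}p=0$, and we use \eqref{sep}.

(3) This follows from $\xi ap=(\xi p)(pap)$ and $pap=ap$.

(4) Kosaki's form of the Araki--Lieb--Thirring inequality \cite{Kos} gives
$\|ab\|_2^r\le\|a^rb^r\|_{2/r}$ for $r\ge1$ and positive $a\in L^{s_1}$,
$b\in L^{s_2}$ with $1/s_1+1/s_2=1/2$. Take $\alpha=s/2<1$,
$a=h_\omega^{\alpha/2}$, $b=h^{(1-\alpha)/2}$ and $r=1/\alpha$. Then
\[
\big\|h_\omega^{1/2}h^{1/s-1/2}\big\|_s^2\ge
\big(\tr h_\omega^\alpha h^{1-\alpha}\big)^{1/\alpha}
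=\Big(\int\lambda^\alpha d\nu\Big)^{1/\alpha}\ge\exp\int\log\lambda\,d\nu .
\]
Here $\nu$ is the spectral measure, at the unit vector $h^{1/2}$, of the relative
modular operator of $\omega$ with respect to $\varphi$. The last integral is
$-S(\varphi\|\omega)$ by definition.
\end{proof}

\section{Szeg\H{o}'s formula}\label{sec5}
In this section $A$ is an arbitrary subdiagonal algebra. We begin with Jensen's
inequality.

\begin{theorem}\label{jensen}
$\Delta(E(g))\le\Delta(g)$ for every $g\in H^2$. In particular
$\Delta(E(a))\le\Delta(a)$ for every $a\in A$.
\end{theorem}

\begin{proof}
Let $E(g)p=v|E(g)p|$ be the polar decomposition. Then $v\in\widetilde D$ and
$v=vp$. By Lemma \ref{corner},
\[
\det(E(g)p)=\det(v^*E(g)p)\le\det(v^*gp)\le\det(gp).
\]
It remains to apply Theorem \ref{mean}.
\end{proof}

The prediction error is constructed by the projection argument of Helson and
Lowdenslager. The next lemma is a form of the Beurling theorem of \cite{L2}, and
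we include a direct proof.

\begin{lemma}\label{wold}
Let $\omega$ be a normal positive functional and let $\xi\in L^2$ satisfy
$\xi^*\xi=h_\omega$. Let $\eta$ be the component of $\xi$ orthogonal to
$[\xi A_0]$, with polar decomposition $\eta=u|\eta|$. Put $e=u^*u$, $g=u^*\xi$ and
$z=(1-uu^*)\xi$. Then:
\begin{enumerate}
\item $|\eta|\in L^2(D)$, $e\in D$, and
$\|\eta d\|_2^2=\inf_{a\in A_0}\omega\big((d+a)(d+a)^*\big)$ for $d\in D$;
\item $g\in H^2$, $E(g)=|\eta|$ and $[gA]=eH^2$;
\item $h_\omega=g^*g+z^*z$ and $z\in[zA_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=[\xi A_0]$. Then $KA\subset K$ and $\eta A_0\subset K$, so the positive
functional $\tr(\eta^*\eta\,\cdot\,)$ vanishes on $A_0$ and on $A_0^*$. By the
density of $A+A^*$ it is $E$-invariant. Thus $|\eta|\in L^2(D)$, and its support
$e$ lies in $D$. Both $K$ and $K^\perp$ are invariant under right multiplication
by $D$, so $\eta d$ is the component of $\xi d$ orthogonal to $K$. As
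$\|\xi x\|_2^2=\omega(xx^*)$, this proves (1).

For $a\in A_0$ and $d\in D$ we have $\tr(ga\,d|\eta|)=\tr(\eta^*\xi ad)=0$. The
space $[D|\eta|]=L^2(D)e$ contains $h^{1/2}e$, and $g=eg$. Therefore
$\tr(gah^{1/2})=0$ for all $a\in A_0$, and $g\in H^2$ by \eqref{hardy}. Next,
\[
\tr\big(d|\eta|E(g)\big)=\tr(\eta^*\xi d)=\tr(\eta^*\eta d)
=\tr\big(d|\eta|\,|\eta|\big),\qquad d\in D.
\]
Since $E(g)=eE(g)$, this gives $E(g)=|\eta|$. From $\eta\in[\xi A]$ we get
$|\eta|\in[gA]$, hence $eH^2=[|\eta|A]\subset[gA]\subset eH^2$. This proves (2).

The identity in (3) is clear, and $z=(1-uu^*)(\xi-\eta)\in(1-uu^*)K\subset[zA_0]$.
\end{proof}

\begin{definition}
The prediction error of $\omega$ with respect to $A$ is the functional $\omega_A$
with density $\eta^*\eta$. It is determined by $\omega_A=\omega_A\circ E$ and
\[
\omega_A(dd^*)=\inf_{a\in A_0}\omega\big((d+a)(d+a)^*\big),\qquad d\in D.
\]
\end{definition}

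By Theorem \ref{mean}, $\Delta(\omega)$ is computed from the compression of
$h_\omega$ to $p$. Taking the Schur complement instead gives a second mean:
\[
\Delta_*(\omega)=\ee^{-1}\sup\{\det w:\ w\text{ is $\tau$-measurable},\
w=pwp,\ 0\le w\le h_\omega\}.
\]

\begin{theorem}\label{szego}
For every subdiagonal algebra $A$ and every normal positive functional $\omega$,
\begin{equation}\label{twosided}
\Delta_*(\omega)\le\Delta(\omega_A)\le\Delta(\omega).
\end{equation}
Szeg\H{o}'s formula $\Delta(\omega_A)=\Delta(\omega)$ holds for all $\omega$ if,
and only if, $A_0\subset\U$. The lower bound is attained for all $\omega$ when
$A=\U^*$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{wold}. By Theorem \ref{jensen} and
Proposition \ref{props}(2),
\begin{equation}\label{chain}
\Delta(\eta)=\Delta(E(g))\le\Delta(g)\le\Delta(\xi),
\end{equation}
which is the upper bound. On the other hand, $\eta$ is a limit of vectors
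$\xi(1+a)$ with $a\in A_0$. By upper semicontinuity,
\begin{equation}\label{usc}
\Delta(\eta)\ge\inf_{a\in A_0}\Delta(\xi(1+a)).
\end{equation}
If $w=pwp$ and $0\le w\le h_\omega$, then $|\xi(1+a)p|^2\ge|w^{1/2}p(1+a)p|^2$.
By Lemma \ref{corner}, $\det(\xi(1+a)p)^2\ge\det w$, and \eqref{usc} gives the
lower bound.

Suppose that $A_0\subset\U$. For $a\in A_0$, Proposition \ref{props}(3) and
Theorem \ref{jensen} give $\Delta(\xi(1+a))=\Delta(\xi)\Delta(1+a)\ge\Delta(\xi)$.
By \eqref{chain} and \eqref{usc}, $\Delta(\eta)=\Delta(\xi)$.

Conversely, suppose that the formula holds for all $\omega$. Let $a\in A_0$ with
$\|a\|<1$, and take $\xi=(1+a)h^{1/2}$. Since $1+a$ is invertible in $A$, we have
$[\xi A_0]=H_0^2$ and $\eta=h^{1/2}$. Hence $\det((1+a)p)=\Delta(\xi)=1$. But
\[
|(1+a)p|^2=|p(1+a)p|^2+|(1-p)ap|^2
\]
and $\det(p(1+a)p)\ge1$. Lemma \ref{detlem} gives $(1-p)ap=0$, that is, $a\in\U$.

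Finally, let $A=\U^*$. Every element $f$ of $[\U^*h^{1/2}]$ satisfies $pf=pfp$.
So $w=g^*pg=|pgp|^2$ satisfies $w=pwp$ and $w\le h_\omega$. Moreover
$|\eta|\in L^2(M_\varphi)$ commutes with $p$. Lemma \ref{corner} with $v=p$ gives
$\det w\ge\det(|\eta|p)^2=\ee\,\Delta(\omega_A)$. Hence
$\Delta_*(\omega)\ge\Delta(\omega_A)$.
\end{proof}

\begin{remark}
If $\omega$ is $\sigma$-invariant, we may take $w=h_\omega p$. Then
$\Delta_*(\omega)=\Delta(\omega)$, and Szeg\H{o}'s formula holds for every $A$.
This includes the whole tracial case. If $\varphi$ is not a trace, then
$\U_0^*\not\subset\U$. So the algebras $\U$ and $\U^*$, which have the same
diagonal, give different values for some $\omega$, and no formula independent of
$A$ can replace \eqref{twosided}.
\end{remark}

For subalgebras of $\U$ the formula takes the form proposed by Arveson.

\begin{corollary}\label{arveson}
If $A\subset\U$, then for every normal positive functional $\omega$
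\begin{equation}\label{szf}
\inf\{\omega(aa^*):\ a\in A,\ \Delta(E(a))\ge1\}=\Delta(\omega).
\end{equation}
\end{corollary}

\begin{proof}
The infimum equals $\inf\{\omega_A(dd^*): d\in D,\ \Delta(d)\ge1\}$. Since
$D\subset M_\varphi$, we may apply \eqref{amgm} to $(D,\varphi)$, which shows that
this is $\Delta(\omega_A)$. Now use Theorem \ref{szego}.
\end{proof}

For $A=\U$ and $M_\varphi=\mathbb C$ this is the formula stated in the
Introduction.

\section{Outer factorization}\label{sec6}
We call $g\in H^2$ outer if $[gA]=eH^2$ for some projection $e\in D$. An outer
factor of $\omega$ is an outer element $g$ with $g^*g=h_\omega$ and $E(g)\ge0$.
By Lemma \ref{wold}, such a factor exists as soon as $z=0$.

\begin{theorem}\label{outer}
Let $A_0\subset\U$ and $\Delta(\omega)>0$; the latter holds if
$S(\varphi\|\omega)<\infty$. Then $\omega$ has a unique outer factor $g$, and
$\Delta(E(g))^2=\Delta(\omega)$. If $A\subset\U$, then $[gA]=H^2$.
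\end{theorem}

\begin{proof}
By Theorem \ref{szego}, equality holds throughout \eqref{chain}. Proposition
\ref{props}(2) gives $g^*g=\xi^*\xi$, so $z=0$. If $A\subset\U$, then the density
of $\omega_A$ in $L^1(D,\varphi)$ has positive determinant, and so $e=1$.

Let $g'$ be any outer factor, with $[g'A]=e'H^2$. Then $[g'A_0]=e'H_0^2$, so the
component of $g'$ orthogonal to $[g'A_0]$ is $E(g')$. Hence $E(g')^2$ is the
density of $\omega_A$, and $E(g')=E(g)$. Since $|g'|=|g|$, we have $g'=vg$ for a
partial isometry $v\in M$ which is isometric on $[gA]$. It maps $[gA_0]$ onto
$[g'A_0]$, so $vE(g)=E(g')=E(g)$. Therefore $ve=e$ and $g'=veg=g$.
\end{proof}

The next theorem, applied to $A=\U$, gives a Cholesky factorization in every von
Neumann algebra with a faithful normal state.

\begin{theorem}\label{chol}
Let $A_0\subset\U$. Every positive invertible $x\in M$ can be written as $x=b^*b$
with $b,b^{-1}\in A$.
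\end{theorem}

\begin{proof}
Let $x\ge\varepsilon>0$, and apply Lemma \ref{wold} to $\xi=x^{1/2}h^{1/2}$. Then
$\omega\ge\varepsilon\varphi$, so $\Delta(\omega)>0$, and $z=0$ as in the preceding
proof. This gives $uu^*=1$. Also
$\omega_A\ge\varepsilon\varphi_A=\varepsilon\varphi$, so $u^*u=e=1$. Thus
$b=u^*x^{1/2}$ is invertible, $b^*b=x$, and $bH^2=[gA]=H^2$. By \eqref{hardy},
both $b$ and $b^{-1}$ belong to $A$.
\end{proof}

We can now add the Kolmogorov--Krein part of Szeg\H{o}'s theorem. The singular
part is removed by the argument used in \cite{BX} for traces.

\begin{corollary}
Let $A\subset\U$, and let $\omega$ be any positive functional on $M$, with normal
part $\omega_n$ and singular part $\omega_s$. Then the infimum in \eqref{szf}
equals $\Delta(\omega_n)$.
\end{corollary}

\begin{proof}
By Corollary \ref{arveson} the infimum is at least $\Delta(\omega_n)$. Fix $a\in A$
with $\Delta(E(a))\ge1$, and $0<\varepsilon<1$. The singular functional
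$\omega_s(a\cdot a^*)$ vanishes on a net of projections $e_i$ increasing to $1$
(see \cite[Theorem III.3.8]{Tak}). Put $y_i=e_i+\varepsilon(1-e_i)$, write
$y_i^{-1}=b_i^*b_i$ by Theorem \ref{chol}, and let $a_i=ab_i^{-1}\in A$. Then
\[
\omega(a_ia_i^*)=\omega(ay_ia^*)\le\omega_n(aa^*)+\varepsilon\,\omega_s(aa^*),
\]
while
\[
\Delta(E(a_i))=\frac{\Delta(E(a))}{\Delta(E(b_i))}\ge\frac1{\Delta(b_i)}
\ge\varphi(y_i^{-1})^{-1/2}\longrightarrow1 .
\]
After normalizing $a_i$ and letting $\varepsilon\to0$, we see that the infimum is
at most $\omega_n(aa^*)$. Now minimize over $a$.
\end{proof}

On the circle, Szeg\H{o}'s condition cannot be omitted from the factorization
theorem. In periodic modular time it can.

\begin{theorem}\label{periodic}
If $\sigma$ is periodic and $A=\U$, then every normal positive functional has a
unique outer factor.
\end{theorem}

\begin{proof}
Let $T>0$ be a period and $c=\ee^{2\pi/T}>1$. By Fej\'er's theorem, $\U_0$ is the
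$\sigma$-weakly closed span of the elements $a$ with $\sigma_t(a)=c^{int}a$ for
some $n\ge1$. Such an element satisfies $ap=p_{c^n}a$. Hence $ap=p_cap$ for all
$a\in\U_0$.

Let $z$ be as in Lemma \ref{wold}, and let $l\in N$ be the left support of $zp$.
Then $\tau(l)\le1$, and the left support of $zp_c$ is $\theta_{\log c}(l)$. Since
$z\in[z\U_0]$, the operator $zp$ is a limit in measure of operators $zp_cap$.
Therefore $l\le\theta_{\log c}(l)$ and $\tau(l)\le\tau(l)/c$. So $l=0$, and $z=0$ by
\eqref{sep}. The proof of uniqueness in Theorem \ref{outer} used only $z=0$.
\end{proof}

\begin{remark}
The primitive shifts $\overline\alpha_1,\dots,\overline\alpha_q$ of \cite{AV}
generate a Cuntz algebra. Its KMS state gives a factor of type III$_{1/q}$ with
$\sigma_t(\overline\alpha_j)=q^{-it}\overline\alpha_j$. Here $\U^*$ is the
$\sigma$-weakly closed span of the monomials
$\overline\alpha_{i_1}\cdots\overline\alpha_{i_n}\alpha_{j_m}\cdots\alpha_{j_1}$
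with $n\ge m$, which are the causal ones \cite[Proposition 3.3]{AV}. Thus Theorem
\ref{periodic} applies to systems with constant coefficients in the primitive
shifts.
\end{remark}

\section{Stationary multiscale processes}\label{sec7}
Let $\T$ be a homogeneous tree of order $q\ge2$ with a distinguished boundary
point. As in \cite{AV}, $t\g$ is the parent of $t$, $t\wedge u$ is the nearest
common ancestor of $t$ and $u$, and $u\preceq t$ means that $u$ lies on the
horocycle of $t$ or on a coarser one. A kernel on $\T\times\T$ is stationary if
its value at $(t,u)$ depends only on $\dist(t,t\wedge u)$ and $\dist(u,t\wedge u)$.

On $\ell_2(\T)$, with standard basis $\chi_t$, let $(\g f)(t)=q^{-1/2}f(t\g)$ and
$\gamma=\g^*$. Put $Q_n=\g^n\gamma^n$ and $P_k=Q_k-Q_{k+1}$. Then $Q_n\chi_t$ is
the uniform distribution on the $q^n$ nodes $u$ with $u\g^n=t\g^n$, and
\[
\rho_k:=\|P_k\chi_t\|^2=(1-q^{-1})q^{-k}.
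\]
For each node $v$ choose a real orthonormal basis $\psi_{v,j,0}$, $1\le j<q$, of
the functions on the children of $v$ with sum zero. Let
$\psi_{v,j,k}=\g^k\psi_{v,j,0}$. For fixed $k$ these functions form an orthonormal
basis of the range of $P_k$, and together they form one of $\ell_2(\T)$
\cite[Theorem 4.1]{AV}. We have
\begin{equation}\label{shift}
\g^n\gamma^m\psi_{v,j,k}=\psi_{v,j,k+n-m}\quad(k\ge m),\qquad
\g^n\gamma^m\psi_{v,j,k}=0\quad(k<m).
\end{equation}
The kernel of $\g^n\gamma^m$ is a nonzero multiple of the indicator of
$\{t\g^n=u\g^m\}$. Hence, on any finite set of nodes, every stationary kernel is a
linear combination of the kernels of these operators.

It follows that the bounded stationary systems form a copy $M$ of
$B(\ell_2(\mathbb Z_+))$, acting on the index $k$. The state
$\varphi(S)=\langle S\chi_t,\chi_t\rangle$ has density $\operatorname{diag}(\rho_k)$,
and its modular group is periodic. By \cite[Proposition 4.2]{AV}, the causal
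stationary systems are the lower triangular elements of $M$. Thus the algebra
$\mathbf U(\T)$ of \cite{AV} is $\U^*$, and its algebra of constants $\mathbb K$
is $M_\varphi$.

A second order process $(X_t)_{t\in\T}$ is called stationary if the kernel
$\mathbb E\,X_t\overline{X_u}$ is stationary. We do not assume that this kernel
defines a bounded operator. For finitely supported $f$ write
$X(f)=\sum_tf(t)X_t$, and let $Y_{v,j,k}=X(\psi_{v,j,k})$.

\begin{lemma}\label{haar}
Let $X$ be stationary. The sequences $(Y_{v,j,k})_{k\ge0}$ are mutually orthogonal
and have the same Gram matrix
$c_{lk}=\mathbb E\,Y_{v,j,k}\overline{Y_{v,j,l}}$. Moreover
$\sum_k\rho_kc_{kk}<\infty$ and
\begin{equation}\label{expand}
X_t=m_t+\sum_{v,j,k}\psi_{v,j,k}(t)\,Y_{v,j,k},\qquad
m_t=\lim_{n\to\infty}X(Q_n\chi_t).
\end{equation}
The process $m$ is constant on horocycles, is orthogonal to all $Y_{v,j,k}$, and
is a stationary sequence indexed by the horocycles.
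\end{lemma}

\begin{proof}
The first statement follows from \eqref{shift} and the observation after it. So
does the orthogonality of $Y_{v,j,k}$ and $X(Q_n\chi_t)$ when $t\g^n$ is $v$ or an
ancestor of $v$. Indeed, each $\psi_{v,j,l}$ has sum zero, and $Q_n\chi_t$ is then
constant on its support. Now $P_k\chi_t$ involves only $v=t\g^{k+1}$. Therefore
\[
X_t=\sum_{k<n}X(P_k\chi_t)+X(Q_n\chi_t)
\]
is an orthogonal decomposition, and $\mathbb E|X(P_k\chi_t)|^2=\rho_kc_{kk}$. This
gives the summability, \eqref{expand}, and the orthogonality of $m$ and $Y$. If $t$
and $u$ lie on one horocycle, then $Q_n\chi_t=Q_n\chi_u$ for large $n$, so
$m_t=m_u$. Finally, the processes $X(Q_n\chi_t)$ are stationary, and so is their
limit.
\end{proof}

The matrix $(\rho_l^{1/2}c_{lk}\rho_k^{1/2})$ is thus the density of a normal
positive functional $\omega$ on $M$, which serves as the spectral measure of
$X-m$. Let $\delta_k$ be the squared distance from $Y_{v,j,k}$ to the span of the
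$Y_{v,j,l}$ with $l<k$. Then $\omega_\U$ has density
$\operatorname{diag}(\rho_k\delta_k)$, and Szeg\H{o}'s formula reads
\begin{equation}\label{geo}
\Delta(\omega)=\prod_{k\ge0}\delta_k^{\rho_k}.
\end{equation}
In this algebra Theorem \ref{periodic} is the Gram--Schmidt process. It shows
that the white noise model describes all stationary processes, apart from the
horocyclic mean.

\begin{theorem}\label{noise}
For every stationary process $X$ there are an orthonormal family $(W_u)_{u\in\T}$,
orthogonal to $m$ and defined possibly on a larger probability space, and a
stationary kernel $s$ with $\sum_u|s(t,u)|^2<\infty$, such that
\[
X_t=m_t+\sum_{u\preceq t}s(t,u)W_u .
\]
\end{theorem}

\begin{proof}
Orthogonalization gives $Y_{v,j,k}=\sum_{l\le k}b_{lk}Z_{v,j,l}$, where the
$Z_{v,j,l}$ are orthonormal and the $b_{lk}$ do not depend on $v,j$. When
$\delta_l=0$ we take $b_{lk}=0$ and adjoin new independent variables $Z_{v,j,l}$.
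Put $W_u=\sum\psi_{v,j,l}(u)Z_{v,j,l}$ and
\[
s(t,u)=\sum_{k\ge0}\ \sum_{l\le k}b_{lk}\sum_{v,j}\psi_{v,j,k}(t)\psi_{v,j,l}(u).
\]
The innermost sum is the kernel of $\g^{k-l}P_l$, which is stationary and vanishes
unless $u\preceq t$. For fixed $t$, the terms with different $k$ are orthogonal in
$\ell_2(\T)$ and have squared norms $\rho_kc_{kk}$. So the series converges, and the
representation is \eqref{expand}.
\end{proof}

The arithmetic and harmonic means corresponding to \eqref{geo} are the mean square
prediction errors.

\begin{theorem}\label{predict}
Let $X$ be stationary, and let $\epsilon$ be the one-step mean square prediction
error of the sequence $m$.
\begin{enumerate}
\item The mean square error in predicting $X_t$ from the strictly coarser
horocycles is $\epsilon+\sum_k\rho_k\delta_k$.
\item The mean square error in predicting $X_t$ from all $X_u$ with $u\preceq t$,
$u\ne t$, is $\big(\sum_k\rho_k/\delta_k\big)^{-1}$.
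\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{haar}, the variables $X_u$ on a horocycle span the same closed space
as the value of $m$ there together with those $Y_{v,j,k}$ for which $\psi_{v,j,k}$
is supported there. Let $f$ be finitely supported on the horocycle of $t$. By the
orthogonality relations of the lemma, the squared distance from $X(f)$ to the span
of the coarser horocycles is
\begin{equation}\label{form}
\epsilon\Big|\sum_uf(u)\Big|^2+\sum_k\delta_k\|P_kf\|^2 .
\end{equation}
Taking $f=\chi_t$ gives (1).

The error in (2) is the infimum of \eqref{form} subject to $f(t)=1$. If some
$\delta_k=0$, then $f=P_k\chi_t/\rho_k$ gives the value $0$. Otherwise,
\[
1=\sum_k\langle P_kf,P_k\chi_t\rangle\le
\Big(\sum_k\delta_k\|P_kf\|^2\Big)^{1/2}\Big(\sum_k\rho_k/\delta_k\Big)^{1/2}.
\]
The multiple of $\sum_{k<n}\delta_k^{-1}P_k\chi_t$ which equals $1$ at $t$ has sum
zero and gives the value $(\sum_{k<n}\rho_k/\delta_k)^{-1}$. This proves (2).
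\end{proof}

We end with isotropic processes, that is, those with
$\mathbb E\,X_t\overline{X_u}=r(\dist(t,u))$. For such a process there is a finite
positive measure $F$ on $[-q-1,q+1]$ with $r(n)=\int s_n\,dF$ (see \cite{Arn}).
Here $s_0=1$, $s_1(\lambda)=\lambda/(q+1)$ and $\lambda s_n=s_{n-1}+qs_{n+1}$ for
$n\ge1$. Put
\[
d\nu(\lambda)=\frac{(q+1)^2-\lambda^2}{q(q+1)}\,dF(\lambda),\qquad
\beta_k=\min\Big\{\int|P|^2d\nu:\ P\text{ monic of degree }k\Big\}.
\]

\begin{corollary}
For an isotropic process $\delta_k=q^{-k}\beta_k$, and the error in Theorem
\ref{predict}(2) equals
\[
\frac q{q-1}\Big(\sum_{k\ge0}\frac1{\beta_k}\Big)^{-1}.
\]
It vanishes if the support of $F$ has logarithmic capacity less than $1$. It is
positive if $dF/d\lambda>0$ on a set of Lebesgue measure greater than $4$. If $F$
is carried by an interval $I$ and $dF/d\lambda>0$ almost everywhere on $I$, the
error is positive if, and only if, $|I|>4$.
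\end{corollary}

\begin{proof}
The adjacency operator of the tree is $J=\sqrt q\,(\gamma+\g)$. By \eqref{shift},
$\psi_{v,j,k}=q^{-k/2}U_k(J)\psi_{v,j,0}$, where $U_0=1$, $U_1=\lambda$ and
$U_{k+1}=\lambda U_k-qU_{k-1}$. The kernel $s_{\dist(t,u)}(\lambda)$ is an
eigenfunction of $J$ in each variable, with eigenvalue $\lambda$. Its quadratic form
at $\psi_{v,j,0}$ is $1-s_2(\lambda)$, which is the density of $\nu$ with respect to
$F$. Hence
\[
c_{lk}=q^{-(k+l)/2}\int U_kU_l\,d\nu .
\]
As $U_k$ is monic of degree $k$, this gives $\delta_k=q^{-k}\beta_k$ and the formula
for the error.

We use two classical facts (see \cite[Chapter 5]{Ran}). First, if $t_k$ is the least
supremum norm of a monic polynomial of degree $k$ on a compact set, then
$t_k^{1/k}$ tends to the capacity of the set, and $t_k\le2$ for an interval of length
at most $4$. Since $\beta_k\le\nu(\mathbb R)t_k^2$, the series diverges in both cases
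where the error is claimed to vanish.

Second, by P\'olya's inequality, for $P$ monic of degree $k\ge1$ the set
$\{\lambda\in\mathbb R:|P(\lambda)|\le a^k\}$ has measure at most $4a$. Suppose that
$dF/d\lambda>0$ on a set of measure greater than $4$. Then there are $\varepsilon>0$,
$a>1$ and a set $G$ with $|G|>4a$ on which $d\nu/d\lambda\ge\varepsilon$. Hence
$\beta_k\ge\varepsilon(|G|-4a)a^{2k}$, and the series converges.
\end{proof}

\end{document}
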